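\documentclass[oneside,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\p}{\mathsf{p}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\fpd}{\mathsf{fin.dim}}
\DeclareMathOperator{\Fpd}{\mathsf{Fin.dim}}
\DeclareMathOperator{\gd}{\mathsf{gl.dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
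\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Split quotients and finitistic dimensions]
{A short proof of the split quotient reduction for finitistic dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giatagantzidis's theorem comparing the finitistic and
global dimensions of a left artinian ring $\La$ with those of a split quotient
$\La/K$. The proof uses only dimension shifting and mapping cones, and it has no
case distinction. It shows that the alternative hypothesis of the theorem, that
$K$ has square zero or finite left projective dimension, can be deleted: it is
enough that $K$ is nilpotent and of finite right flat dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The little finitistic dimension $\fpd\La$ of a ring $\La$ is the supremum of the
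finite projective dimensions attained by finitely generated $\La$-modules.
Allowing arbitrary modules gives the big finitistic dimension $\Fpd\La$. The
Finitistic Dimension Conjecture predicted that $\fpd\La$ is finite for all Artin
algebras. A counterexample has recently been announced \cite{OAI}, and so
finiteness is a property that has to be decided for the algebra at hand.

One way to decide it is to pass to a smaller algebra. Green, Psaroudakis and
Solberg \cite{GPS} did this for bound quiver algebras by deleting arrows that do
not occur in the relations. Giatagantzidis \cite{Gia} extended their operation to
certain arrows that do occur there, as an application of the following theorem.
A quotient $\La/K$ is called \emph{split} if the projection
$\pi\colon\La\to\La/K$ has a section which is a ring homomorphism.

\begin{thmA}[{\cite[Theorem~A]{Gia}}]
Suppose that $\La$ is left artinian and that $\La/K$ is a split quotient, where
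$K\subseteq J(\La)$ and $\pd K_\La<\infty$. Suppose also that $\pd{}_\La K<\infty$
or $K^2=0$. Then each of $\fpd$, $\Fpd$ and $\gd$ is finite for $\La$ exactly when
it is finite for $\La/K$.
\end{thmA}

The proof in \cite{Gia} compares minimal projective resolutions over the two
rings, by means of primitive idempotents and a theory of submodules with absorbing
complements. It also uses the change of rings theorem for radical-preserving
homomorphisms from \cite{Gia2}, and it treats the two alternatives by different
arguments. The proof given here needs none of this. Since it never uses either
alternative, it gives a stronger statement.

\begin{thmB}[Theorem~\ref{thm:main}]
Let $\Ga=\La/K$ be a split quotient of any ring $\La$. Suppose that $K^m=0$ for
some $m\geq1$ and that $r=\fd K_\La$ is finite. Then
\[
\Fpd\La\leq\Fpd\Ga+r+1
\qquad\text{and}\qquad
\Fpd\Ga\leq\Fpd\La+(m-1)r .
\]
The same inequalities hold for $\gd$, and also for $\fpd$ if $\La$ is left
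noetherian.
\end{thmB}

The idea is to work with complexes of projective modules that need not be exact.
We take an arbitrary projective resolution over one ring and tensor it with the
other ring. Nilpotence ensures that the projective dimension of the complex does
not change. It remains to see that the new complex is exact above a degree that
depends only on $m$ and $r$. From $\La$ to $\Ga$ this is dimension shifting. From
$\Ga$ to $\La$ it is a form of Nakayama's lemma: if the inclusion $KX\to X$ is a
homology isomorphism in high degrees, then so is a map with image in $K^mX=0$.

Several ingredients have precedents. The first inequality of Theorem~B is a change
of rings estimate going back to Small \cite{Small}; see also
\cite[Theorem~1.8]{KKS} and \cite[Theorem~3.11]{Gia2}. We include its proof. The
second inequality is \cite[Proposition~2.15]{Gia} when $m=2$ and $\La$ is left
artinian, and we are not aware of an earlier proof in general. Projective
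dimension of complexes was developed by Avramov and Foxby \cite{AF}, and
Proposition~\ref{prop:key}(i) is a version for complexes of a known fact about
Tor-independent modules; see \cite{Small} and \cite[Theorem~3.2]{QZ}. Our main
step, Proposition~\ref{prop:key}(iii), is in the spirit of the amplitude
inequalities of commutative algebra \cite{Iv,FI}. Its proof is an elementary use
of the vanishing of the multiplication map from the $m$-th derived tensor power of
$K$ to $\La$. That device is standard in the theory of descendable ring maps; see
\cite[Section~3]{Mat} and \cite[Section~11]{BS}. None of these results is used in
our proofs.

Theorems A and B are proved in Section~\ref{sec:proof}. In
Section~\ref{sec:arrows} we apply them to arrow removal, and give an example that
satisfies the hypotheses of Theorem~B but not those of Theorem~A.

\subsection*{Notation}
Rings and their homomorphisms are unital, and $J(R)$ is the Jacobson radical of
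$R$. Modules are left modules unless written as $W_R$. We write $\pd$, $\fd$ and
$\gd$ for projective, flat and left global dimension. All complexes are chain
complexes concentrated in degrees $\geq0$. Suprema are taken in
$\{0,1,2,\dots,\infty\}$, so the empty supremum is $0$.

\section{Complexes modulo a nilpotent ideal}\label{sec:proof}

We attach two numbers to a complex of projective modules, determine how they
change modulo a nilpotent ideal, and deduce the theorems.

\subsection{Dimension shifting}

For a complex $X$ of $R$-modules, put
\[
\h(X)=\sup\{n\mid H_n(X)\neq0\}.
\]
If the terms of $X$ are projective, put also
\[
\p_R(X)=\sup\{n\mid H^n\Hom_R(X,L)\neq0\text{ for some $R$-module }L\}.
\]
A projective resolution $X$ of a module $M$ has $\h(X)=0$ and $\p_R(X)=\pd{}_RM$.

\begin{lem}\label{lem:shift}
Let $X$ be a complex of projective $R$-modules.
\begin{enumerate}[\rm(i)]
\item We have $\h(W\otimes_RX)\leq\h(X)+\fd W_R$ for every right module $W_R$.
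\item We have $\p_R(X)\leq\h(X)+\gd R$. If $\p_R(X)$ is finite, then $\gd$ can be
replaced by $\Fpd$. If in addition the terms of $X$ are finitely generated, it can
be replaced by $\fpd$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $c=\h(X)$ is finite. Then $\cdots\to X_{c+1}\to X_c$ is a
projective resolution of $C=\Coker(X_{c+1}\to X_c)$. Hence, for $i\geq1$,
\[
H_{c+i}(W\otimes_RX)=\Tor_i^R(W,C),
\qquad
H^{c+i}\Hom_R(X,L)=\Ext^i_R(C,L).
\]
The first formula gives (i). The second shows that $\p_R(X)\leq c+\pd{}_RC$, and
that $\pd{}_RC$ is finite if $\p_R(X)$ is. As $C$ is finitely generated whenever
$X_c$ is, (ii) follows.
\end{proof}

For a chain map $f$, put $\h(f)=\h(\Cone f)$. By the long exact sequence of the
cone, for an integer $s\geq0$,
\begin{equation}\label{eq:cone}
\h(f)\leq s\iff
H_n(f)\text{ is surjective for $n>s$ and injective for $n\geq s$.}
\end{equation}
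The condition on the right is preserved under composition of maps. We shall also
use the textbook fact that every complex receives a quasi-isomorphism from a
complex of projective modules, for instance from the total complex of a
Cartan--Eilenberg resolution \cite[Section~5.7]{Wei}.

\subsection{Reduction modulo a nilpotent ideal}

The next result does not require a splitting.

\begin{prop}\label{prop:key}
Let $K$ be an ideal of $\La$ with $K^m=0$, $m\geq1$, and $r=\fd K_\La<\infty$. Put
$\Ga=\La/K$. Let $X$ be a complex of projective $\La$-modules, and consider the
complex of projective $\Ga$-modules $\ol X=X/KX\cong\Ga\otimes_\La X$. Then:
\begin{enumerate}[\rm(i)]
\item $\p_\La(X)=\p_\Ga(\ol X)$;
\item $\h(\ol X)\leq\h(X)+r+1$;
\item $\h(X)\leq\h(\ol X)+(m-1)r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $KL=0$, then $\Hom_\La(X,L)=\Hom_\Ga(\ol X,L)$. This gives
$\p_\La(X)\geq\p_\Ga(\ol X)$. Conversely, let $n>\p_\Ga(\ol X)$. The
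$\La$-modules $L$ with $H^n\Hom_\La(X,L)=0$ include those killed by $K$, and they
are closed under extensions because the terms of $X$ are projective. The
filtration $L\supseteq KL\supseteq\dots\supseteq K^mL=0$ shows that they include
all modules.

(ii) Apply Lemma~\ref{lem:shift}(i) to $W=\Ga$, which has $\fd\Ga_\La\leq r+1$.

(iii) We may assume that $c=\h(\ol X)$ is finite. The inclusion $u\colon KX\to X$
has $\h(u)\leq c$, by \eqref{eq:cone} and the homology sequence of
$0\to KX\to X\to\ol X\to0$. We show by induction that for each $j\geq1$ there is a
map of complexes of $\La$-modules $f\colon Y\to X$ such that
\begin{equation}\label{eq:induction}
f(Y)\subseteq K^jX
\qquad\text{and}\qquad
\h(f)\leq c+(j-1)r .
\end{equation}

For $j=1$ take $f=u$. Now let $f$ satisfy \eqref{eq:induction}. After composing
with a quasi-isomorphism, we may assume that $Y$ consists of projective modules.
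Then so does $\Cone f$, and the restriction $g\colon KY\to KX$ of $f$ has
\[
\Cone g=K\cdot\Cone f\cong K\otimes_\La\Cone f .
\]
Lemma~\ref{lem:shift}(i) gives $\h(g)\leq\h(f)+r\leq c+jr$, and so
$\h(ug)\leq c+jr$ by \eqref{eq:cone}. The image of $ug$ is
$Kf(Y)\subseteq K^{j+1}X$. Thus $ug$ satisfies \eqref{eq:induction} for $j+1$.

For $j=m$ the map $f$ is zero, and yet it is surjective on $H_n$ for
$n>c+(m-1)r$. Hence $H_n(X)=0$ for these $n$.
\end{proof}

\subsection{The reduction theorem}

\begin{thm}\label{thm:main}
Let $\Ga=\La/K$ be a split quotient, with $K^m=0$, $m\geq1$, and
$r=\fd K_\La<\infty$. Let $\mathsf d$ be $\Fpd$ or $\gd$, or let $\mathsf d$ be
$\fpd$ and $\La$ be left noetherian. Then
\[
\mathsf d(\La)\leq\mathsf d(\Ga)+r+1
\qquad\text{and}\qquad
\mathsf d(\Ga)\leq\mathsf d(\La)+(m-1)r .
\]
\end{thm}

\begin{proof}
We consider only modules that are counted by $\mathsf d$. So they have finite
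projective dimension if $\mathsf d$ is $\Fpd$ or $\fpd$. For $\fpd$ they are also
finitely generated, and we choose their resolutions to have finitely generated
terms, as we may since $\La$ and $\Ga$ are then left noetherian. In each case,
Proposition~\ref{prop:key}(i) shows that the corresponding version of
Lemma~\ref{lem:shift}(ii) applies to the complexes below.

Let $X$ be a projective resolution of a $\La$-module $M$. Since $\h(X)=0$, parts
(i) and (ii) of Proposition~\ref{prop:key} give
\[
\pd{}_\La M=\p_\Ga(\ol X)\leq\h(\ol X)+\mathsf d(\Ga)\leq r+1+\mathsf d(\Ga).
\]

Let $Q$ be a projective resolution of a $\Ga$-module $N$. Use a section $\iota$ of
$\pi$ to form the complex of projective $\La$-modules $X=\La\otimes_\Ga Q$. Then
$\ol X\cong Q$, because $\pi\iota$ is the identity. Since $\h(Q)=0$, parts (i) and
(iii) of Proposition~\ref{prop:key} give
\[
\pd{}_\Ga N=\p_\La(X)\leq\h(X)+\mathsf d(\La)\leq(m-1)r+\mathsf d(\La).
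\]
Now take suprema over $M$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A left artinian ring is left noetherian and has nilpotent Jacobson radical
\cite[Theorem~15.20]{AnF}. So $K$ is nilpotent, and
$\fd K_\La\leq\pd K_\La<\infty$. Theorem~\ref{thm:main} applies to all three
dimensions.
\end{proof}

\begin{rem}
When $\pd{}_\La K<\infty$, the sharper bound $\mathsf d(\Ga)\leq\mathsf d(\La)$ is
proved in \cite[Proposition~2.15]{Gia}. It is not needed above, but in our setting
it too has a quick proof. Let $Q$ and $P$ be projective resolutions of a
$\Ga$-module $N$ over $\Ga$ and over $\La$, respectively. The comparison theorem
gives chain maps $\La\otimes_\Ga Q\to P\to Q$ lifting the identity of $N$. Modulo
$K$ they become maps $Q\to\ol P\to Q$ whose composite is homotopic to the
identity. Therefore
\[
\pd{}_\Ga N\leq\p_\Ga(\ol P)=\pd{}_\La N\leq\pd{}_\Ga N+\pd{}_\La\Ga ,
\]
where the last inequality holds because $Q$ resolves $N$ by $\La$-modules of
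projective dimension at most $\pd{}_\La\Ga$. As $\pd{}_\La\Ga$ is finite, the
bound follows. The estimates in \cite[Proposition~2.15]{Gia} also cover some
non-nilpotent ideals of non-artinian rings. These lie outside Theorem~A, and we do
not consider them.
\end{rem}

\section{Application to arrow removal}\label{sec:arrows}

Let $\La=kQ/I$ be a bound quiver algebra, with paths composed from left to right.
Following \cite{Gia}, a set $A$ of arrows is \emph{pre-removable} if $I$ has a
generating set in which each relation is a combination either of paths that all
avoid $A$, or of paths that all contain an arrow of $A$.

\subsection{Main result}

The following is \cite[Theorem~B]{Gia} with its alternative hypothesis deleted.

\begin{cor}\label{cor:arrows}
Let $K$ be the ideal of $\La$ generated by a pre-removable set of arrows $A$, and
suppose that $\pd K_\La<\infty$. Then each of $\fpd$, $\Fpd$ and $\gd$ is finite
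for $\La$ exactly when it is finite for $\La/K$.
\end{cor}

\begin{proof}
Let $\rho$ be the algebra endomorphism of $kQ$ that kills the arrows in $A$ and
fixes the vertices and the other arrows. It fixes or kills each of the given
generators of $I$, so it induces an endomorphism of $\La$. This endomorphism kills
$K$ and is the identity modulo $K$, and so it induces a section $\La/K\to\La$.
Since $K$ is nilpotent, Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{An example}

We finish by checking that the deleted hypothesis is a real restriction.

\begin{exam}
We use the algebra $\La$ of \cite[Example~3.15]{Gia}. Its quiver has arrows
$\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon3\to1$, and loops
$\delta,\varepsilon,\zeta$ at the vertices $1,2,3$, respectively. The relations
are
\[
\delta\alpha-\alpha\varepsilon,\quad\delta^2,\quad\varepsilon^2,\quad\zeta^2,
\quad\varepsilon\beta,\quad\beta\gamma,\quad\beta\zeta\gamma\alpha .
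\]
The set $\{\gamma\}$ is pre-removable; let $K$ be the ideal it generates. It is
shown in \cite[Example~4.15]{Gia} that $K^2\neq0$ and $\pd{}_\La K=\infty$. Thus
Theorem~A does not apply to $K$, and in \cite{Gia} the arrow $\gamma$ is removed
only after $\beta$.

Rewrite $\delta\alpha$ as $\alpha\varepsilon$. The only ambiguity involving this
rule is $\delta^2\alpha$, which reduces to zero both ways. By the diamond lemma
\cite{Ber}, the paths containing neither $\delta\alpha$ nor one of the six
monomial relations form a basis of $\La$. Sorting the basis paths through $\gamma$
by the part preceding the first $\gamma$, we obtain
\[
K_\La=\gamma\La\oplus\zeta\gamma\La\oplus\beta\zeta\gamma\La
\oplus\alpha\beta\zeta\gamma\La
\cong(e_1\La)^2\oplus(e_1\La/\alpha\La)^2 .
\]
The same basis shows that $\alpha\La\cong e_2\La$. Hence $\pd K_\La=1$, and
Corollary~\ref{cor:arrows} removes $\gamma$ directly.
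\end{exam}

\end{document}
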